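\documentclass[12pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Short proofs of isodiametric bounds]{Short proofs of the isodiametric bounds for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded Lipschitz domain of diameter $D$ in $\bR^n$ or $\bH^n$, $n\geq 2$. We give short proofs of two estimates of Gu and Wan for its Steklov eigenvalues, namely the Euclidean bound $D\sigma_k\leq C(n)k$ and, in both spaces,
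\[
D\sigma_k\leq C(n)k^2\left(\frac{|\Omega|^{1/n}}{D}\right)^{\frac{n}{n-1}},
\]
together with the optimality of the exponents. Each estimate follows from an explicit test function, a classical isoperimetric inequality, and a comparison of the scales $r$ and $r/2$. In $\bH^n$ the same arguments give
\[
D\sigma_k\leq C(n)k\min\left\{1,\frac{k}{D}\right\}.
\]
This improves their bound $C(n)k^{1+\frac{1}{2n-1}}$ and is optimal in both $k$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

The eigenvalue problem studied here goes back to Steklov \cite{Ste02}, and the surveys \cite{GP17,CGGS24} describe the many ways in which geometry constrains its spectrum. This paper concerns the constraints imposed by the diameter. We simplify the proofs of the recent estimates of Gu and Wan \cite{GW26}, and we replace their hyperbolic diameter bound by an optimal one.

Fix $n\geq 2$, and let $\bM^n$ stand for Euclidean space $\bR^n$ or hyperbolic space $\bH^n$. The letter $\Omega$ always denotes a bounded, connected, open subset of $\bM^n$ with Lipschitz boundary. Its volume is $|\Omega|$, its diameter in $\bM^n$ is $D(\Omega)$, and its outer unit normal is $\nu$. The Steklov eigenvalues
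\[
0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\cdots
\]
are the numbers $\sigma$, repeated according to multiplicity, for which
\[
\Delta u=0\quad\text{in }\Omega,\qquad \partial_\nu u=\sigma u\quad\text{on }\partial\Omega
\]
has a nonzero solution. Below, $k$ is any positive integer and $C(n)$ depends only on $n$.

The starting point is a result of Bogosel, Bucur, and Giacomini.

\begin{thm}[{\cite[Proposition 4.3]{BBG17}}]\label{thm-BBG}
If $\Omega\subset\bR^n$, then $D(\Omega)\sigma_k(\Omega)\leq C(n)k^{1+\frac2n}$.
\end{thm}

Gu and Wan found the correct power of $k$. Theirs is the first theorem that we reprove.

\begin{thm}[{\cite[Theorem 1.2]{GW26}}]\label{thm-1}
If $\Omega\subset\bR^n$, then
\begin{equation}\label{eq-1}
D(\Omega)\sigma_k(\Omega)\leq C(n)k,
\end{equation}
and no smaller power of $k$ is possible.
\end{thm}

Their proof moves a ball along a hyperplane and distinguishes two cases, according to the volume of $\Omega$ in the ball. The small-volume case rests on quantitative forms of two lemmas of \cite{BBG17}: a uniform relative isoperimetric inequality in annuli, and an iteration over shrinking annuli. We also move a ball along a hyperplane, but we place it so that it \emph{touches $\Omega$ from outside}. Around the contact point, the relative isoperimetric inequality in balls applies at every smaller scale, and a truncated distance function completes the proof in a few lines. Neither the annular lemmas nor the case distinction is needed.

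For convex domains, Al Sayed, Bogosel, Henrot, and Nacry \cite[Proposition 2.2]{ABHN21} proved a bound that also involves the volume. Open Question 4.37 of \cite{CGGS24} asks whether, without convexity, the eigenvalues still tend to zero when the volume tends to zero and the diameter is fixed. The second theorem of Gu and Wan shows that they do.

\begin{thm}[{\cite[Theorem 1.4]{GW26}}]\label{thm-2}
If $\Omega\subset\bM^n$, then
\begin{equation}\label{eq-2}
D(\Omega)\sigma_k(\Omega)\leq C(n)k^2\left(\frac{|\Omega|^{1/n}}{D(\Omega)}\right)^{\frac{n}{n-1}}.
\end{equation}
In either space the exponent $\frac{n}{n-1}$ cannot be increased, and for this exponent the power of $k$ cannot be decreased.
\end{thm}

Like Gu and Wan, we slice $\Omega$ and apply the isoperimetric inequality in each slice. In place of their test function, which is built from a dyadic level set of the slice volume, we use a capacitary potential. The resulting inequality is treated exactly as in the proof of Theorem \ref{thm-1}.

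Open Question 4.35 of \cite{CGGS24} asks for analogues of Theorem \ref{thm-BBG} in curved spaces. In $\bH^n$, Gu and Wan \cite[Theorem 1.6]{GW26} obtained $D(\Omega)\sigma_k(\Omega)\leq C(n)k^{1+\frac{1}{2n-1}}$ by interpolating \eqref{eq-2} with a theorem of Colbois, El Soufi, and Girouard \cite{CEG11}. They left open whether this exponent is optimal. We prove the following stronger estimate, without using \cite{CEG11}.

\begin{thm}\label{thm-3}
If $\Omega\subset\bH^n$, then
\begin{equation}\label{eq-3}
D(\Omega)\sigma_k(\Omega)\leq C(n)k\min\left\{1,\frac{k}{D(\Omega)}\right\}.
\end{equation}
For every $k$ and every $L>0$, there is a domain for which $D(\Omega)/L$ and the ratio of the two sides of \eqref{eq-3} both lie between positive dimensional constants.
\end{thm}

\begin{cor}
Theorem \ref{thm-1} also holds in $\bH^n$.
\end{cor}

The improvement comes from slicing $\bH^n$ by totally geodesic hypersurfaces rather than horospheres. The one-dimensional lemma behind Theorem \ref{thm-2} can then be applied a second time, with its two weights exchanged.

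Several ingredients are borrowed. The slicing argument and the choice of $k+1$ slabs of small volume out of $2k$ come from \cite{GW26}, where the latter is credited to the method of \cite{GNY04}. Test functions of the height alone already appear in \cite{ABHN21}. Testing with truncated distance functions and comparing the radii $r$ and $r/2$ is the device by which Akutagawa \cite{Aku94} and Carron \cite{Car96} derive volume lower bounds from Sobolev and Faber--Krahn inequalities. Our capacitary test is the necessity half of Muckenhoupt's criterion for weighted Hardy inequalities \cite{Muc72}.

Section \ref{sec-2} fixes notation and reduces all three upper bounds to estimates in a single slab. Section \ref{sec-3} obtains every optimality statement from one family of boxes. Theorem \ref{thm-1} is proved in Section \ref{sec-4}, and Theorems \ref{thm-2} and \ref{thm-3} in Section \ref{sec-5}.

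\section{Preliminaries}\label{sec-2}

The notation $A\lesssim_n B$, or $B\gtrsim_n A$, means $A\leq C(n)B$, and $A\asymp_n B$ means that each side is bounded in this way by the other. We abbreviate $D=D(\Omega)$. Distances, gradients, open balls $B_r(x)$ and Hausdorff measures $\cH^j$ refer to the metric of $\bM^n$. Our model of $\bH^n$ is the half-space $\{x_n>0\}$ with the metric $x_n^{-2}dx^2$.

\subsection{Variational properties}
By the min-max principle,
\begin{equation}\label{eq-minmax}
\sigma_k(\Omega)=\min_{\substack{W\subset H^1(\Omega)\\ \dim W=k+1}}\ \max_{u\in W\setminus\{0\}}\cR_\Omega(u),
\qquad
\cR_\Omega(u)=\frac{\int_\Omega|\nabla u|^2}{\int_{\partial\Omega}u^2},
\end{equation}
where $\cR_\Omega(u)=+\infty$ if the trace of $u$ vanishes. For an open set $U\subset\bM^n$ meeting $\partial\Omega$, let $\lambda(U)\in[0,\infty)$ be the infimum of $\cR_\Omega(u)$ over the Lipschitz functions $u$ that vanish outside $U$. Every such function satisfies
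\begin{equation}\label{eq-test}
\lambda(U)\int_{\partial\Omega}u^2\leq\int_\Omega|\nabla u|^2.
\end{equation}
Functions attached to disjoint sets are orthogonal for both quadratic forms in \eqref{eq-minmax}. Hence
\begin{equation}\label{eq-disjoint}
\sigma_k(\Omega)\leq\max_{0\leq i\leq k}\lambda(U_i)\qquad\text{if }U_0,\ldots,U_k\text{ are pairwise disjoint.}
\end{equation}

\subsection{Isoperimetric inequalities}
We use the following classical facts.

\begin{thm}\label{thm-iso}
Let $j\geq1$, and let $E\subset\bM^j$ be nonempty, bounded and open.
\begin{enumerate}[\rm(a)]
\item We have $\cH^{j-1}(\partial E)\gtrsim_j|E|^{\frac{j-1}{j}}$.
\item If $\bM^j=\bH^j$, then also $\cH^{j-1}(\partial E)\geq(j-1)|E|$.
\item If $B$ is a ball in $\bR^n$, or a ball of radius at most $1$ in $\bH^n$, then
\[
\cH^{n-1}(\partial\Omega\cap B)\gtrsim_n\min\{|B\cap\Omega|,|B\setminus\Omega|\}^{\frac{n-1}{n}}.
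\]
\end{enumerate}
\end{thm}

Parts (a) and (b) are trivial for $j=1$. For $j\geq2$ they follow from the isoperimetric property of geodesic balls \cite{BZ88}, since the perimeter of $E$ is at most $\cH^{j-1}(\partial E)$ \cite[Proposition 3.62]{AFP00}. For (c) in $\bR^n$, see \cite[Theorem 5.11]{EG15}. It carries over to $\bH^n$ because the exponential map is uniformly bi-Lipschitz on balls of radius at most $1$.

\subsection{Reduction to a slab}
Apply an isometry so that $\overline\Omega$ contains $0$ and $De_n$ in the Euclidean case, and $e_n$ and $e^De_n$ in the hyperbolic case. Set
\[
h(x)=\begin{cases}x_n&\text{in }\bR^n,\\ \log|x|&\text{in }\bH^n,\end{cases}
\qquad\qquad \Sigma_t=\{h=t\},
\]
where $|x|$ is the Euclidean norm. Then $|\nabla h|=1$ in $\bR^n$ and $|\nabla h|=x_n/|x|$ in $\bH^n$, so $h$ is $1$-Lipschitz. Each $\Sigma_t$ is a totally geodesic copy of $\bM^{n-1}$, and in particular is connected and unbounded. Since $\Omega$ is connected, $\Sigma_t$ meets $\Omega$ for $0<t<D$, and therefore it also meets $\partial\Omega$.

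By a \emph{slab of half-width $\rho$} we mean a set
\[
S=\{|h-t|<\rho\}\qquad\text{with}\qquad 0<t-\rho<t+\rho<D.
\]

\begin{lem}\label{lem-slab}
There is a slab $S$ of half-width $\rho=\frac{D}{4k+2}$ such that
\[
\sigma_k(\Omega)\leq\lambda(S)\qquad\text{and}\qquad|\Omega\cap S|\leq\frac{|\Omega|}{k}.
\]
\end{lem}

\begin{proof}
The $2k$ slabs with $t=2\rho,4\rho,\ldots,4k\rho$ are disjoint, so fewer than $k$ of them violate the volume bound. Among the others, which number at least $k+1$, choose one with the largest $\lambda$ and apply \eqref{eq-disjoint}.
\end{proof}

\subsection{Comparison of two scales}
All our bounds on $\lambda(S)$ come from the next observation.

\begin{lem}\label{lem-half}
Let $0\leq\theta<1$ and $\lambda\geq0$, and let $G:(0,s]\to(0,\infty)$ be bounded. If $\lambda G(r)\leq CG(r/2)^\theta$ for all $r\in(0,s]$, then $\lambda G(s)^{1-\theta}\leq C$.
\end{lem}

\begin{proof}
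The number $M=\sup G$ satisfies $\lambda M\leq CM^\theta$.
\end{proof}

\section{Sharpness of the exponents}\label{sec-3}

In \cite{GW26}, optimality is deduced from spectral convergence results for thin cylinders and for chains of balls. A direct lower bound for boxes is enough.

\subsection{Boxes}

\begin{lem}\label{lem-box}
Let $0<\epsilon\leq1$ and $L\geq k\epsilon$. There is a domain $\Omega\subset\bM^n$ with
\[
D(\Omega)\asymp_nL,\qquad|\Omega|\asymp_n\epsilon^{n-1}L,\qquad\sigma_k(\Omega)\gtrsim_n\frac{\epsilon k^2}{L^2}.
\]
\end{lem}

\begin{proof}
In $\bR^n$, take $Q=(0,\epsilon)^{n-1}\times(0,L)$ and cut it into $k$ boxes $Q_i$ of height $\ell=L/k\geq\epsilon$. Every $(k+1)$-dimensional subspace of $H^1(Q)$ contains a function $u\neq0$ with mean zero on each $Q_i$. Apply the inequality $v(0)^2\leq2\epsilon^{-1}\int_0^\epsilon v^2+2\epsilon\int_0^\epsilon(v')^2$ along the normals to each face of $Q_i$, and then the Poincar\'e inequality $\int_{Q_i}u^2\leq(\ell/\pi)^2\int_{Q_i}|\nabla u|^2$. This gives
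\[
\int_{\partial Q_i}u^2\lesssim_n\frac1\epsilon\int_{Q_i}u^2+\epsilon\int_{Q_i}|\nabla u|^2\lesssim_n\frac{\ell^2}{\epsilon}\int_{Q_i}|\nabla u|^2.
\]
Summing over $i$ and using \eqref{eq-minmax}, we get $\sigma_k(Q)\gtrsim_n\epsilon/\ell^2$.

In $\bH^n$, take the image of $Q$ under $(\xi,t)\mapsto e^t(\xi,1)$. The pulled-back metric is $|d\xi+\xi\,dt|^2+dt^2$. Since $|\xi|\leq\sqrt n$ on $Q$, it is equivalent to the Euclidean metric with dimensional constants. Thus lengths of curves, volumes and Rayleigh quotients change by bounded factors. Finally, the diameter is at least $L$ because $t=\log x_n$ is $1$-Lipschitz on $\bH^n$.
\end{proof}

\subsection{Consequences}

\begin{prop}[{cf.\ \cite[Proposition 3.1]{GW26}}]\label{prop-sharp}
If an estimate
\[
D(\Omega)\sigma_k(\Omega)\leq Ck^\alpha\left(\frac{|\Omega|^{1/n}}{D(\Omega)}\right)^\beta
\]
holds for all $\Omega\subset\bM^n$ and all $k$, then $\beta\leq\frac{n}{n-1}$ and $\alpha\geq1+\frac{n-1}{n}\beta$.
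\end{prop}

\begin{proof}
Lemma \ref{lem-box} with $L=1$ gives $\epsilon k^2\leq C'k^\alpha\epsilon^{\frac{n-1}{n}\beta}$ for $0<\epsilon\leq1/k$, with $C'$ independent of $\epsilon$ and $k$. First take $k=1$ and let $\epsilon\to0$. Then take $\epsilon=1/k$ and let $k\to\infty$.
\end{proof}

The cases $\beta=0$ and $\beta=\frac n{n-1}$ contain the optimality statements of Theorems \ref{thm-1} and \ref{thm-2}. For Theorem \ref{thm-3}, take $\epsilon=\min\{1,L/k\}$ in Lemma \ref{lem-box}, which gives $D\asymp_nL$ and $D\sigma_k\gtrsim_nk\min\{1,k/D\}$. It remains to prove the three upper bounds.

\section{The diameter estimate}\label{sec-4}

\subsection{Localized test functions}

\begin{prop}\label{prop-ball}
Let $S$ be a slab of half-width $\rho$, with $\rho\leq1$ in the hyperbolic case. Then $\lambda(S)\lesssim_n1/\rho$.
\end{prop}

\begin{proof}
Write $S=\{|h-t|<\rho\}$, $\lambda=\lambda(S)$ and $s=\rho/2$. On the connected set $\Sigma_t$, the distance to $\Omega$ vanishes somewhere and is unbounded, so it equals $s$ at some $z\in\Sigma_t$. Choose $y\in\partial\Omega$ with $d(y,z)=s$. Then
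\[
B_s(z)\cap\Omega=\emptyset,\qquad B_s(y)\subset B_\rho(z)\subset S.
\]

For $0<r\leq s$, put $m(r)=|\Omega\cap B_r(y)|$. The set $B_r(y)\cap B_s(z)$ contains a ball of radius $r/2$, centered on the segment from $y$ to $z$. Hence $|B_r(y)\setminus\Omega|\gtrsim_nr^n\gtrsim_nm(r)$, and Theorem \ref{thm-iso}(c) gives
\[
\cH^{n-1}(\partial\Omega\cap B_r(y))\gtrsim_nm(r)^{\frac{n-1}{n}},\qquad 0<r\leq s.
\]
The function $u=(r-d(y,\cdot))_+$ satisfies $\int_\Omega|\nabla u|^2=m(r)$, and $u\geq r/2$ on $B_{r/2}(y)$. So \eqref{eq-test} yields
\[
\lambda r^2m(r/2)^{\frac{n-1}{n}}\lesssim_nm(r).
\]
In terms of $G(r)=r^{2n}/m(r)$, this reads
\[
\lambda G(r)\lesssim_nG(r/2)^{\frac{n-1}{n}}.
\]
The function $G$ is bounded on $(0,s]$, because a Lipschitz domain satisfies an interior cone condition at $y$, so that $\inf_{0<r\leq s}m(r)/r^n>0$. Lemma \ref{lem-half} now gives
\[
\lambda\lesssim_n\frac{m(s)^{1/n}}{s^2}\lesssim_n\frac1s.\qedhere
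\]
\end{proof}

\subsection{The Euclidean diameter bound}

\begin{proof}[Proof of Theorem \ref{thm-1}]
For the slab of Lemma \ref{lem-slab}, Proposition \ref{prop-ball} gives $\sigma_k(\Omega)\leq\lambda(S)\lesssim_n(4k+2)/D$.
\end{proof}

\section{The level hypersurface method}\label{sec-5}

Throughout this section, $\gamma=\frac{n-2}{n-1}\in[0,1)$.

\subsection{The level hypersurfaces}
For $0<\tau<D$, define
\[
a(\tau)=\int_{\Omega\cap\Sigma_\tau}|\nabla h|\,d\cH^{n-1},\qquad b(\tau)=\cH^{n-2}(\partial\Omega\cap\Sigma_\tau).
\]
Since $|\nabla h|\leq1$, the coarea formula on $\Omega$ and on the rectifiable set $\partial\Omega$ \cite[Theorem 2.93]{AFP00} shows that, for every interval $I\subset(0,D)$,
\begin{equation}\label{eq-coarea}
\int_Ia\leq|\Omega\cap\{h\in I\}|,\qquad\int_Ib\leq\cH^{n-1}(\partial\Omega\cap\{h\in I\}).
\end{equation}
The function $a$ is positive. It is also lower semicontinuous: pull the integral back to $\Sigma_0$ by the isometry $x\mapsto x+\tau e_n$ or $x\mapsto e^\tau x$, and apply Fatou's lemma, using that $\Omega$ is open. Thus $1/a$ is bounded on compact subintervals of $(0,D)$.

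The slice $E=\Omega\cap\Sigma_\tau$ is a nonempty bounded open subset of $\Sigma_\tau\cong\bM^{n-1}$, and its relative boundary lies in $\partial\Omega\cap\Sigma_\tau$. As $a(\tau)\leq\cH^{n-1}(E)$, Theorem \ref{thm-iso}(a) gives
\begin{equation}\label{eq-ab}
a^\gamma\lesssim_nb.
\end{equation}

\subsection{Reduction to one dimension}
Fix a slab $S=\{|h-t|<\rho\}$. For $0<r<\rho$, set
\[
p(r)=b(t-r)+b(t+r),\qquad q(r)=\frac{1}{a(t-r)+a(t+r)}.
\]
Both functions are positive, $p$ is integrable, and $q$ is bounded. By \eqref{eq-ab} and the subadditivity of $x\mapsto x^\gamma$,
\begin{equation}\label{eq-pq}
pq^\gamma\gtrsim_n1.
\end{equation}

Given $r\in(0,\rho)$, consider the Lipschitz function
\[
u=\int_{\max\{r,|h-t|\}}^\rho q\quad\text{in }S,\qquad u=0\quad\text{outside }S.
\]
By the coarea formula, $\int_\Omega|\nabla u|^2=\int_r^\rho q^2\cdot q^{-1}=\int_r^\rho q$. Moreover, $u$ equals $\int_r^\rho q$ where $|h-t|<r$, so \eqref{eq-coarea} gives $\int_{\partial\Omega}u^2\geq(\int_r^\rho q)^2\int_0^rp$. Therefore \eqref{eq-test} implies, with $\lambda=\lambda(S)$,
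\begin{equation}\label{eq-cap}
\lambda\int_0^rp\int_r^\rho q\leq1\qquad\text{for all }r\in(0,\rho).
\end{equation}

\begin{lem}\label{lem-1d}
Let $\lambda\geq0$, and let $p,q$ be any positive integrable functions on $(0,\rho)$ that satisfy \eqref{eq-cap} and, almost everywhere, \eqref{eq-pq}. Then
\[
\lambda^{n-1}\rho^{2n-3}\int_{\rho/3}^\rho q\lesssim_n1.
\]
\end{lem}

\begin{proof}
Put $R(r)=\int_r^\rho q$. By \eqref{eq-pq} and H\"older's inequality,
\[
r^{1+\gamma}\lesssim_n\left(\int_{r/2}^r(pq^\gamma)^{\frac1{1+\gamma}}\right)^{1+\gamma}\leq R(r/2)^\gamma\int_0^rp.
\]
Multiplying by $\lambda R(r)$ and using \eqref{eq-cap}, we find $\lambda r^{1+\gamma}R(r)\lesssim_nR(r/2)^\gamma$. Since $(2n-3)(1-\gamma)=1+\gamma$, the bounded function $G(r)=r^{2n-3}R(r)$ satisfies
\[
\lambda G(r)\lesssim_nG(r/2)^\gamma.
\]
Lemma \ref{lem-half} with $s=\rho/3$ gives $\lambda G(\rho/3)^{\frac1{n-1}}\lesssim_n1$, which is the claim.
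\end{proof}

\subsection{Proof of the volume-diameter estimate}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Take the slab of Lemma \ref{lem-slab}. By the Cauchy--Schwarz inequality and \eqref{eq-coarea},
\[
\left(\frac{2\rho}{3}\right)^2\leq\int_{\rho/3}^\rho\frac1q\int_{\rho/3}^\rho q\leq\frac{|\Omega|}{k}\int_{\rho/3}^\rho q.
\]
Since $\rho\asymp_nD/k$, Lemma \ref{lem-1d} gives
\[
\sigma_k(\Omega)^{n-1}\leq\lambda(S)^{n-1}\lesssim_n\frac{|\Omega|}{k\rho^{2n-1}}\asymp_n\frac{k^{2n-2}|\Omega|}{D^{2n-1}}.
\]
Taking $(n-1)$-th roots and multiplying by $D$, we obtain \eqref{eq-2}.
\end{proof}

\subsection{The hyperbolic diameter estimate}
In $\bH^n$, inequality \eqref{eq-ab} has a companion in which $a$ and $b$ change places.

\begin{lem}\label{lem-dual}
If $\bM^n=\bH^n$, then $a\lesssim_nb^\gamma$ almost everywhere.
\end{lem}

\begin{proof}
On the hemisphere $\Sigma_\tau$, the measure $|\nabla h|^{n-1}d\cH^{n-1}$ is $|x|^{1-n}$ times Euclidean area. Its total mass is therefore half the area of the unit sphere in $\bR^n$. H\"older's inequality on $E=\Omega\cap\Sigma_\tau$ gives
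\[
a(\tau)\leq\cH^{n-1}(E)^\gamma\left(\int_{\Sigma_\tau}|\nabla h|^{n-1}d\cH^{n-1}\right)^{\frac1{n-1}}\lesssim_n\cH^{n-1}(E)^\gamma.
\]
If $n=2$, then $\gamma=0$ and we are done. If $n\geq3$, then $\cH^{n-1}(E)\leq b(\tau)$ by Theorem \ref{thm-iso}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Take the slab of Lemma \ref{lem-slab} once more, and let $\lambda=\lambda(S)$. Since $\rho\asymp_nD/k$, it suffices to show that $\lambda\lesssim_n\min\{\rho^{-1},\rho^{-2}\}$. For $\rho\leq1$ this is Proposition \ref{prop-ball}, so it remains to prove $\lambda\lesssim_n\rho^{-2}$.

Lemma \ref{lem-dual} gives $qp^\gamma\gtrsim_n1$ almost everywhere. Also, \eqref{eq-cap} is unchanged when the pair $(p,q)$ is replaced by $(q(\rho-\cdot),p(\rho-\cdot))$. Thus Lemma \ref{lem-1d} applies to both pairs, and
\[
\lambda^{n-1}\rho^{2n-3}\left(\int_{\rho/3}^\rho q+\int_0^{2\rho/3}p\right)\lesssim_n1.
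\]
By \eqref{eq-pq}, we have $(p+q)^{1+\gamma}\geq pq^\gamma\gtrsim_n1$. Hence the sum in parentheses is at least $\int_{\rho/3}^{2\rho/3}(p+q)\gtrsim_n\rho$. It follows that $\lambda^{n-1}\rho^{2n-2}\lesssim_n1$, as required.
\end{proof}

\end{document}
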